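\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oH}{\overline{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\st}{\mathrm{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
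\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof of flocking for kinetic alignment models with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B40, 92D50}

\begin{abstract}
We give a short proof of the weak maximum principle and the Cucker-Smale flocking theorem, recently obtained by Shvydkoy for measure-valued solutions of kinetic alignment equations whose kernels have no regularity. The equation is tested against a half-space of velocities whose boundary relaxes toward the mean velocity. It follows that the Ha-Liu functional is non-increasing along every weak solution. This gives exponential flocking, with the classical constants, for all heavy tails and not only for power laws. We also shorten the construction of weak solutions and extend it to $L^1$ data.
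\end{abstract}

\maketitle

\section{Introduction}

The basic result on alignment dynamics says that sufficiently strong long-range communication produces a flock. For the system of Cucker and Smale \cite{CS},
\[
\dot x_i=v_i,\qquad \dot v_i=\sum_{j=1}^N m_j\,\phi(|x_i-x_j|)(v_j-v_i),
\]
the standard proof goes back to Ha and Liu \cite{HL}, see also \cite{MT11,MT14}. If $D$ and $A$ are the diameters of the flock in position and in velocity, then by following extremal agents one finds $\dot D\leq A$ and $\dot A\leq-\phi(D)A$. Hence
\begin{equation}\label{e:L}
\cL=A+\int_0^D\phi(r)\dd r
\end{equation}
is non-increasing. For a heavy tail, $\int_0^\infty\phi=\infty$, this bounds $D$, and then $A$ decays exponentially.

The argument carries over to the Vlasov-alignment equation
\begin{equation}\label{e:VA}
\p_t\mu+v\cdot\n_x\mu+\n_v\cdot(\cA(\mu)\mu)=0,\qquad
\cA(\mu)(x,v)=\int\phi_\rho(x,y)(w-v)\dd\mu(y,w),
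\end{equation}
as long as there is a characteristic flow; see \cite{CFRT,HL} for the kinetic theory with smooth kernels. Here $\rho$ is the $x$-marginal of $\mu$. The kernel may depend on $\rho$, as it does in the Motsch-Tadmor model \cite{MT11}.

A kernel which is only measurable need not generate a flow. Shvydkoy \cite{Shv} showed that the following statements hold nevertheless. The first two require only Schur bounds on $\phi_\rho$ and concern any weak solution with compactly supported data.

\smallskip
$\bullet$ (Weak Maximum Principle, \cite[Proposition 3.9]{Shv}) A solution which starts in $\cO\times\cK$, with $\cK$ convex, is supported in $(\cO+t\cK)\times\cK$ at time $t$.

\smallskip
$\bullet$ (Cucker-Smale Flocking Theorem, \cite[Proposition 3.10]{Shv}) If
\begin{equation}\label{e:power}
\phi_\rho(x,y)\geq\lambda(1+|x-y|^2)^{-\beta/2},\qquad \lambda>0,\quad\beta\leq1,
\end{equation}
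then $D(t)$ is bounded uniformly in time and $A(t)\leq A(0)e^{-\delta t}$ for some $\delta>0$.

\smallskip
$\bullet$ (Existence of Weak Solutions, \cite[Theorem 4.1]{Shv}) For a bounded communication protocol, compactly supported data in $L^p$, $p>1$, generate global weak solutions.

\smallskip
Our main purpose is to give a simpler proof of the flocking theorem. The proof in \cite{Shv}, which is the only one we know in this generality, differentiates a functional of pairs of velocities. This calls for a larger class of test-functions and for cancellations among several triple integrals. Positions are controlled through Ambrosio's superposition principle. The estimate is then run twice if $\beta<1$, and three times if $\beta=1$.

We work with a single velocity. If $\phi_\rho\geq k$ for a constant $k$, and $\bar v$ is the mean velocity, then
\begin{equation}\label{e:split}
\cA(\mu)=k(\bar v-v)+\int(\phi_\rho-k)(w-v)\dd\mu(y,w).
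\end{equation}
The first term generates an explicit contraction of velocity space. The second is again an alignment force with a non-negative kernel, so it obeys the maximum principle. Thus alignment is the maximum principle seen in a contracting frame, and one Gr\"onwall estimate proves both (Lemma~\ref{l:key}). Monotonicity of \eqref{e:L} follows. The complete proof is in Section~\ref{s:kinetic} and quotes no result beyond Gr\"onwall's Lemma. It also gives more: Theorem~\ref{t:CS} provides exponential flocking for every heavy tail, where \cite[Remark 3.13]{Shv} obtains $A(t)\to0$ and no uniform bound on $D$.

The Gr\"onwall estimate based on the adjoint Schur bound is due to Shvydkoy: for $k=0$, Lemma~\ref{l:key} is essentially the first step in the proof of \cite[Proposition 3.9]{Shv}. Time-dependent barriers, for pairs of velocities, are also used there. The splitting \eqref{e:split} is Doeblin's classical device for Markov chains. Related contraction estimates, carried out along trajectories, appear in \cite{BPS,HW,MT14}. What we add is the moving half-space, which makes this splitting work directly in the weak formulation.

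Section~\ref{s:exist} is not needed for flocking. It gives a shorter proof of the third statement, which also covers $p=1$. Examples are discussed in Section~\ref{s:app}.

\subsection{Notation}
The environment $\Omega$ is $\R^n$, $\T^n$, or a product of a Euclidean space and a torus, and $|x-y|$ is the flat distance. Balls $B_R$ are closed. We write $\cP$ for probability measures and $\cP_1$ for those with finite first moment. The support of the $v$-marginal of $\mu$ is $\supp_v\mu$, and
\[
D(t)=\diam\supp\rho(t),\qquad A(t)=\diam\supp_v\mu(t),\qquad \bar v(t)=\int v\dd\mu(t).
\]

\section{Communication protocols}\label{s:prot}

\subsection{Kernel and strength}
We keep the setting of \cite{Shv}. The admissible flocks $\cF$ are the probability measures in a normed space of measures on $\Omega$. Its norm dominates a multiple of the total variation, and each $L^1(B_R)$ embeds into it continuously. To each $\rho\in\cF$ there corresponds a Borel kernel $\phi_\rho\geq0$. We assume the Schur bounds
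\begin{equation}\label{e:Schur}
\st_\rho(x):=\int\phi_\rho(x,y)\dd\rho(y)\leq\oS,\qquad \int\phi_\rho(x,y)\dd\rho(x)\leq\oS^*,
\end{equation}
with constants uniform on bounded subsets of $\cF$. These are the only standing assumptions in Section~\ref{s:kinetic}.

\subsection{Bounded protocols}
In Section~\ref{s:exist} we need two more properties. They concern probability densities supported in an arbitrary fixed ball, on which $\oH$ may depend:
\begin{gather}
\iint\phi_\rho^2\dd\rho\dd\rho\leq\oH,\label{e:HS}\\
\rho_i\to\rho\ \text{ in }L^1\quad\Longrightarrow\quad\phi_{\rho_i}\to\phi_\rho\quad\rho\otimes\rho\text{-a.e.}\label{e:cont}
\end{gather}
Every bounded communication protocol in the sense of \cite[Definition 2.2]{Shv} has these properties. Indeed, \eqref{e:Schur} and \eqref{e:HS} are among its axioms. It also carries a thickness function $\theta_\rho(x,y)$, which is positive $\rho\otimes\rho$-a.e.\ and Lipschitz in $\rho$ for the total variation, such that
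\[
|\phi_{\rho'}-\phi_\rho|\leq C(\theta_{\rho'},\theta_\rho,\|\rho'\|_\cF,\|\rho\|_\cF)\,\|\rho'-\rho\|_{\mathrm{TV}}\quad\text{pointwise}.
\]
As in the proof of \cite[Theorem 4.1]{Shv}, $C$ is understood to be locally bounded for positive arguments. So the convergence in \eqref{e:cont} holds wherever $\theta_\rho>0$.

\section{Kinetic dynamics: maximum principle and flocking}\label{s:kinetic}

\begin{definition}
A family $\mu\in L^\infty([0,T);\cP_1(\Omega\times\R^n))$ with $\rho\in L^\infty([0,T);\cF)$ is an \emph{admissible weak solution} of \eqref{e:VA} if
\begin{equation}\label{e:weak}
\int g(t)\dd\mu(t)=\int g(0)\dd\mu_0+\int_0^t\!\!\int\big(\p_sg+v\cdot\n_xg+\cA(\mu)\cdot\n_vg\big)\dd\mu(s)\dd s
\end{equation}
for all $t<T$ and all $g\in C^1_b([0,T)\times\Omega\times\R^n)$. It is \emph{global} if this holds for every finite $T$.
\end{definition}

Throughout this section $\mu$ is such a solution.

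\begin{remark}\label{r:basic}
By \eqref{e:Schur},
\[
\iint\phi_\rho(x,y)(|v|+|w|)\dd\mu(y,w)\dd\mu(x,v)\leq(\oS+\oS^*)\int|v|\dd\mu\leq C.
\]
So the integrals in \eqref{e:weak} converge absolutely. Moreover $\mu(t)$ is weakly continuous, and hence the moment bound holds at every time. Testing with $N\arctan(v_i/N)$ and letting $N\to\infty$ shows that $\bar v$ is Lipschitz. Subtracting two instances of \eqref{e:weak} shows that any time may serve as the initial one.
\end{remark}

\subsection{Contraction of the velocity support}

\begin{lemma}\label{l:key}
Let $k\geq0$ and $\tau<T$. Suppose that $\phi_{\rho(t)}\geq k$ holds $\rho(t)\otimes\rho(t)$-a.e., for a.e.\ $t\in[0,\tau]$. If $\supp_v\mu_0$ lies in a compact convex set $\cK$, then
\[
\supp_v\mu(t)\subset b(t)+e^{-kt}\cK,\qquad0\leq t\leq\tau,
\]
where $\dot b=k(\bar v-b)$ and $b(0)=0$. In particular, $A(\tau)\leq e^{-k\tau}A(0)$.
\end{lemma}

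\begin{proof}
Let $\{\ell\cdot v\leq c\}$ be a half-space containing $\cK$, and set
\[
z(t,v)=\ell\cdot(v-b(t))-ce^{-kt}.
\]
Since $\cK$ is the intersection of such half-spaces, it suffices to show that $z\leq0$ on $\supp\mu(t)$.

The function $z$ is $C^1$, and $\p_tz=-kz(t,\bar v)=-k\int z(t,w)\dd\mu(y,w)$. Also, $\ell\cdot(w-v)=z(t,w)-z(t,v)$. Therefore, at $\mu$-a.e.\ point where $z(t,v)\geq0$,
\begin{equation}\label{e:key}
\p_tz+\cA(\mu)\cdot\n_vz=\int(\phi_\rho-k)\,z(t,w)\dd\mu(y,w)-\st_\rho(x)\,z(t,v)\leq\int\phi_\rho\,z_+(t,w)\dd\mu(y,w),
\end{equation}
because $0\leq\phi_\rho-k\leq\phi_\rho$.

Let $h\in C_b^1(\R)$ vanish on $(-\infty,0]$ and satisfy $0\leq h'\leq1$. We use $g=h(z)$ in \eqref{e:weak}. The initial term vanishes, so \eqref{e:key} and \eqref{e:Schur} give
\[
\int h(z)\dd\mu(t)\leq\int_0^t\!\!\iint\phi_\rho(x,y)\,z_+(s,w)\dd\rho(x)\dd\mu(y,w)\dd s\leq\oS^*\int_0^t\!\!\int z_+\dd\mu(s)\dd s.
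\]
Now let $h(z)$ increase to $z_+$. The bounded function $G(t)=\int z_+\dd\mu(t)$ satisfies $G(t)\leq\oS^*\int_0^tG$, so $G\equiv0$ by Gr\"onwall's Lemma.

For the last assertion, let $\cK$ be the convex hull of $\supp_v\mu_0$, whose diameter is $A(0)$.
\end{proof}

\subsection{The maximum principle}

\begin{proposition}[Weak Maximum Principle]\label{p:mp}
Suppose that $\supp\mu_0$ is a compact subset of $\cO\times\cK$, where $\cK$ is convex. Then $\supp\mu(t)\subset(\cO+t\cK)\times\cK$ for all $t<T$.
\end{proposition}

\begin{proof}
After shrinking $\cO$ and $\cK$ we may assume that both are compact. Lemma~\ref{l:key} with $k=0$ gives $\supp_v\mu(t)\subset\cK$.

Consider the closed set $\Gamma=\{(t,x):t\geq0,\ x\in\cO+t\cK\}$ and the function $g=\min\{1,\dist(\cdot,\Gamma)\}$ on $\R\times\Omega$. For $v\in\cK$ and $\tau\geq0$, convexity gives $\Gamma+\tau(1,v)\subset\Gamma$, and so $g(t+\tau,x+\tau v)\leq g(t,x)$. Space-time mollifications $g_\e$ inherit this inequality, that is, $\p_tg_\e+v\cdot\n_xg_\e\leq0$ for $v\in\cK$. Using $g_\e$ in \eqref{e:weak} and letting $\e\to0$, we get
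\[
\int g(t,x)\dd\rho(t)\leq\int g(0,x)\dd\rho_0=0.
\]
Hence $\supp\rho(t)\subset\cO+t\cK$.
\end{proof}

\subsection{The flocking theorem}

\begin{theorem}[Cucker-Smale Flocking Theorem]\label{t:CS}
Let $\mu_0$ have compact support. Suppose that for a.e.\ $t$
\[
\phi_{\rho(t)}(x,y)\geq\phi(|x-y|)\qquad\rho(t)\otimes\rho(t)\text{-a.e.},
\]
where $\phi:[0,\infty)\to(0,\infty)$ is non-increasing. Then the functional \eqref{e:L} is non-increasing. If $\int_{D(0)}^\infty\phi>A(0)$, in particular if $\phi$ has a heavy tail, then for all $t<T$
\[
D(t)\leq\bar D,\qquad A(t)\leq A(0)e^{-\phi(\bar D)t},\qquad\text{where }\ \int_{D(0)}^{\bar D}\phi(r)\dd r=A(0).
\]
\end{theorem}

\begin{proof}
Fix $t<t+\tau<T$, and write $D=D(t)$, $A=A(t)$. Apply Proposition~\ref{p:mp} from time $t$, with $\cO=\supp\rho(t)$ and $\cK$ the convex hull of $\supp_v\mu(t)$. It shows that the spatial diameter is at most $D+\tau A$ on $[t,t+\tau]$. So Lemma~\ref{l:key} applies on this interval with $k=\phi(D+\tau A)$, and we have
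\[
D(t+\tau)\leq D+\tau A,\qquad A(t+\tau)\leq e^{-k\tau}A.
\]
Assume first that $\phi$ is Lipschitz. Then
\[
\cL(t+\tau)-\cL(t)\leq(e^{-k\tau}-1)A+\tau A\phi(D)\leq\tau A\,(\phi(D)-k)+\tfrac12k^2\tau^2A\leq C\tau^2,
\]
where $C=A(0)^2\Lip\phi+\frac12A(0)\phi(0)^2$. Dividing an interval $[t_1,t_2]$ into $N$ equal parts, we obtain $\cL(t_2)-\cL(t_1)\leq C(t_2-t_1)^2/N$ for every $N$. Thus $\cL$ is non-increasing. For general $\phi$, apply this to the Lipschitz non-increasing functions $\e^{-1}\int_r^{r+\e}\phi\leq\phi(r)$ and let $\e\to0$.

The inequality $\cL(t)\leq\cL(0)$ gives $\int_{D(0)}^{D(t)}\phi\leq A(0)$, that is, $D(t)\leq\bar D$. Lemma~\ref{l:key} with $k=\phi(\bar D)$ now gives the decay of $A$.
\end{proof}

\begin{remark}[Power laws]
Under \eqref{e:power} we may take $\phi(r)=\lambda/(1+r)$, for every $\beta\leq1$. This proves \cite[Proposition 3.10]{Shv}, including the endpoint $\beta=1$, with
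\[
\bar D=(1+D(0))e^{A(0)/\lambda}-1,\qquad\delta=\frac{\lambda e^{-A(0)/\lambda}}{1+D(0)}.
\]
These constants depend neither on $T$ nor on the Schur bounds.
\end{remark}

\section{Existence of weak solutions}\label{s:exist}

\begin{theorem}\label{t:exist}
Assume \eqref{e:Schur}, \eqref{e:HS} and \eqref{e:cont}. Let $f_0\in L^p$, $1\leq p\leq\infty$, be a probability density supported in $B_R\times B_R$. Then \eqref{e:VA} has a global admissible weak solution with data $f_0$ such that $f\in L^\infty([0,T);L^p(B_{R+TR}\times B_R))$ for all $T$.
\end{theorem}

As in \cite{Jin,KMT,Shv}, compactness comes from velocity averaging, and as in \cite{Shv} the bound \eqref{e:HS} controls large values of the kernel. We leave the kernel unregularized and apply the retarded mollifier of Caffarelli, Kohn and Nirenberg \cite{CKN} to the coefficients. Then only linear problems have to be solved.

For a probability density $f$ on $B\times B_R$, where $B\subset\Omega$ is a ball, set
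\[
m=(\rho,j)=\int(1,v)f\dd v,\qquad a[f](x)=(\st,\bc)(x)=\one_{\rho(x)>0}\int\phi_\rho(x,y)\,m(y)\dd y.
\]
Then $\cA(f)f=(\bc-\st v)f$ a.e., and
\begin{equation}\label{e:coef}
0\leq\st\leq\oS,\qquad|\bc|\leq R\,\st,
\end{equation}
where $\oS$ depends only on $B$.

\begin{lemma}\label{l:stab}
Let $f_i,f$ be probability densities on $B\times B_R$ with $m_i\to m$ in $L^1$. Then $\rho_ia[f_i]\to\rho\,a[f]$ in $L^1$, and $\int|a[f_i]-a[f]|\,\rho\dd x\to0$.
\end{lemma}

\begin{proof}
We claim that $\phi_{\rho_i}\,\rho_i\otimes m_i\to\phi_\rho\,\rho\otimes m$ in $L^1(B\times B)$. If the kernels are truncated at height $M$, this follows from $\rho_i\otimes m_i\to\rho\otimes m$, from \eqref{e:cont}, and from dominated convergence. Since $(r-M)_+\leq r^2/M$ and $|m_i|\leq(1+R)\rho_i$, $|m|\leq(1+R)\rho$, truncation changes each side by at most $(1+R)\oH/M$ in $L^1$. This proves the claim. Integration in $y$ gives the first assertion. The second follows because the $a[f_i]$ are uniformly bounded.
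\end{proof}

We also need the $L^2$ averaging lemma of DiPerna and Lions \cite{DL}. For completeness we recall its well-known resolvent proof, cf.\ \cite{PS}.

\begin{lemma}\label{l:av}
Let $F,G_0,G\in L^2(\R\times\Omega\times\R^n)$ satisfy $\p_tF+v\cdot\n_xF=G_0+\n_v\cdot G$. Then for $\psi\in C_0^1(\R^n)$,
\[
\Big\|\int\psi F\dd v\Big\|_{H^{1/4}(\R\times\Omega)}\leq C_\psi\|(F,G_0,G)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\supp\psi\subset B_r$, and let $\zeta=(\omega,\xi)$ be the Fourier variable of $(t,x)$. It suffices to consider $L=|\zeta|^{1/2}\geq1$. With $\sigma=(L+i(\omega+v\cdot\xi))^{-1}$ we have $\hat F=\sigma(L\hat F+\hat G_0+\n_v\cdot\hat G)$ and $|\n_v\sigma|=|\xi||\sigma|^2\leq L|\sigma|$. Integration by parts gives
\[
\Big|\int\psi\hat F\dd v\Big|\leq C_\psi L\,\|\sigma\|_{L^2(B_r)}\|(\hat F,\hat G_0,\hat G)\|_{L^2_v}.
\]
It remains to see that $\|\sigma\|^2_{L^2(B_r)}\leq CL^{-3}$. If $|\xi|\geq|\zeta|/(2+2r)$, integration in the direction of $\xi$ gives the bound $C/(L|\xi|)\leq CL^{-3}$. Otherwise $|\omega+v\cdot\xi|\geq|\zeta|/2$ on $B_r$, so that $|\sigma|^2\leq4L^{-4}$ there.
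\end{proof}

\subsection{A retarded approximation scheme}
Let $\chi\geq0$ be smooth, of unit mass, and supported in $(1,2)\times B_1$. Put $\chi_\e=\e^{-n-1}\chi(\cdot/\e)$. Set $f_\e(t)=f_0$ for $t\leq0$, and for $t>0$ solve
\begin{equation}\label{e:scheme}
\p_tf_\e+v\cdot\n_xf_\e+\n_v\cdot\big((\bc_\e-\st_\e v)f_\e\big)=0,\qquad(\st_\e,\bc_\e)=\chi_\e*_{t,x}a[f_\e].
\end{equation}
We proceed by induction over the intervals $[i\e,(i+1)\e]$. On each of them the coefficients are determined by earlier times. (Measurability of $a[f_\e]$ in $(t,x)$ follows from Lemma~\ref{l:stab}.) They are smooth and inherit \eqref{e:coef}. So we can define $f_\e(t)$ as the push-forward of $f_0$ by the smooth flow $\dot X=V$, $\dot V=\bc_\e-\st_\e V$. Since $V\cdot\dot V\leq\st_\e|V|(R-|V|)$, we have
\[
\supp f_\e(t)\subset B_{R+tR}\times B_R,
\]
and the induction continues.

Fix $T$, and let $\oS$ correspond to $B=B_{R+TR}$. For $t\leq T$ the Jacobian of the flow lies in $[e^{-n\oS T},1]$, so $\|f_\e(t)\|_p\leq e^{n\oS T}\|f_0\|_p$. Likewise, the push-forward $f_\e^M$ of $\min\{f_0,M\}$ by the same flow satisfies
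\begin{equation}\label{e:trunc}
0\leq f_\e^M\leq Me^{n\oS T},\qquad\|f_\e(t)-f_\e^M(t)\|_1=\|(f_0-M)_+\|_1.
\end{equation}
Hence the $f_\e(t)$ are uniformly integrable. By \eqref{e:scheme}, their integrals against a fixed function in $C_b^1$ are uniformly Lipschitz on $[0,T]$. The Dunford-Pettis and Arzel\`a-Ascoli theorems, with a diagonal argument, give a sequence $\e\to0$ such that $f_\e(t)\rightharpoonup f(t)$ in $L^1$ for every $t\geq0$. The limit is a probability density with the same support and $L^p$ bounds. In particular, $\rho\in L^\infty([0,T);\cF)$.

\subsection{Passing to the limit}
We first show that for every continuous $\psi(t,x,v)$,
\begin{equation}\label{e:strong}
\int\psi f_\e\dd v\to\int\psi f\dd v\quad\text{in }L^1((0,T)\times\Omega).
\end{equation}
On the common compact support, $\psi$ is a uniform limit of finite sums $\sum_i\alpha_i(t,x)\psi_i(v)$. So we may assume that $\psi=\psi(v)\in C_0^1$. For $\eta\in C_0^\infty(0,T)$, Lemma~\ref{l:av} applies to $F=\eta f_\e^M$ with bounds independent of $\e$. By Rellich's theorem the averages $\int\psi\eta f_\e^M\dd v$ are precompact in $L^1$. By \eqref{e:trunc}, they approximate $\int\psi f_\e\dd v$ in $L^1$, uniformly in $\e$, as $M\to\infty$ and $\eta\uparrow1$. So the latter averages are precompact too, and their weak convergence is strong.

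Now fix $g\in C_b^1$ and $t<T$, and consider the weak form of \eqref{e:scheme}. The linear terms converge by weak convergence. To treat the alignment term, put
\[
W_\e=\one_{[0,t]}\int(-v\cdot\n_vg,\ \n_vg)f_\e\dd v,
\]
and define $W$ in the same way from $f$. Then $|W|\leq C\rho$, and $W_\e\to W$ in $L^1$ by \eqref{e:strong}. Hence also $\check\chi_\e*W_\e\to W$ in $L^1$, where $\check\chi_\e=\chi_\e(-\,\cdot)$. Again by \eqref{e:strong}, along a subsequence $m_\e(s)\to m(s)$ in $L^1(\Omega)$ for a.e.\ $s$. The alignment term equals
\[
\iint a[f_\e]\cdot(\check\chi_\e*W_\e)\dd x\dd s=\iint a[f_\e]\cdot W\dd x\dd s+o(1)\longrightarrow\iint a[f]\cdot W\dd x\dd s.
\]
The first step uses \eqref{e:coef}, and the second uses Lemma~\ref{l:stab} and dominated convergence in $s$. The limit is $\int_0^t\iint\cA(f)\cdot\n_vg\,f\dd v\dd x\dd s$. Thus $f$ satisfies \eqref{e:weak}, and Theorem~\ref{t:exist} is proved.\qed

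\section{Applications}\label{s:app}

\subsection{Cucker-Smale}
Let $\phi_\rho(x,y)=\psi(x-y)$, where $\psi\geq0$ is a bounded Borel function, and let $\cF=\cP(\Omega)$. The assumptions of Section~\ref{s:prot} hold trivially. Suppose, for instance, that
\[
\psi(x)\geq\frac{\lambda}{(2+|x|)\log(2+|x|)},
\]
which on $\R^n$ is weaker than \eqref{e:power}. By Theorem~\ref{t:CS}, every weak solution with compactly supported data flocks exponentially, with $\log(2+\bar D)=e^{A(0)/\lambda}\log(2+D(0))$.

\subsection{Motsch-Tadmor}
Let $\phi_\rho(x,y)=\psi(x-y)/(\rho*\psi)(x)$, where $\psi$ is measurable and comparable to $(1+|x|)^{-\beta}$, $\beta>0$. This is one of the bounded protocols of \cite[Section 5]{Shv}, so Theorem~\ref{t:exist} provides solutions for all compactly supported $L^1$ data. Since $\phi_\rho(x,y)\geq\psi(x-y)/\|\psi\|_\infty$, Theorem~\ref{t:CS} applies with $\phi(r)=c(1+r)^{-\beta}$. Flocking is unconditional for $\beta\leq1$. For $\beta>1$ it holds whenever $(\beta-1)A(0)<c(1+D(0))^{1-\beta}$.

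\end{document}
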